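\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,parskip}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Pt}{\widehat{\Phi}_{\theta}}
\newcommand{\cadlag}{c\`adl\`ag}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\title{Regularization of Semimartingales on Duals of Nuclear Spaces: A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

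\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the regularization theorem for cylindrical semimartingales in the strong dual of a nuclear space. It consists of one elementary inequality for random seminorms and an extension by continuity. Fonseca-Mora stated the theorem under a hypothesis of equicontinuity at fixed times. We show that this hypothesis is enough for the classical spaces of test functions and distributions, but not in general. For an arbitrary nuclear space we prove the same conclusion under a condition that is necessary and sufficient. The same inequality yields the canonical representation of semimartingales, whose hypotheses must also be corrected.
\end{abstract}

\section{Introduction}

The noise in a stochastic partial differential equation is often specified one test function at a time, as a linear map $X$ from a nuclear space $\Phi$ into the real semimartingales. To regularize $X$ is to realize it as a single process with \cadlag{} paths in the strong dual $\Phi'$.

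For random variables this problem was solved by It\^o and Nawata \cite{IN}, following Minlos \cite{Minlos}. Path regularity was obtained by Mitoma \cite{Mitoma} for nuclear Fr\'echet spaces, and later for other classes of spaces (see e.g.\ \cite{Martias}). Semimartingales were studied by \"Ust\"unel \cite{Ustunel} and P\'erez-Abreu \cite{PA}. The main theorem of Fonseca-Mora \cite[Theorem 3.7]{FM} asserts that on every nuclear space a cylindrical semimartingale can be regularized, provided that
\begin{itemize}
\item[(E)] for every $T>0$, the maps $X_t:\Phi\to L^0$, $t\le T$, are equicontinuous.
\end{itemize}
Proposition 3.14 of \cite{FM} asserts that (E) is equivalent to
\begin{itemize}
\item[(S)] $X$ is continuous from $\Phi$ into the space $S^0$ of real semimartingales.
\end{itemize}
Between the two lies the condition
\begin{itemize}
\item[(U)] for every $T>0$, $\sup_{t\le T}\abs{X_t(\phi)}\to0$ in probability as $\phi\to0$.
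\end{itemize}
These three conditions are in fact different, and \emph{the theorem is false under {\rm(E)} alone}; Example \ref{exE} shows this in a few lines. It therefore cannot be proved as printed. We prove its full conclusion, for every nuclear space, under (U). We also show that (U) is necessary, so our proof covers every case in which that conclusion is true.

After fixing notation in Sect.~\ref{secNot}, we give the proof in Sect.~\ref{secReg}. In \cite{FM} the theorem is deduced from \cite[Theorem 3.2]{FM18}, whose argument is presented again in \cite{FM19}. That argument first aims at (U). From there it estimates $\Exp\sup_t\abs{1-e^{iX_t(\phi)}}$, orthonormalizes a dense sequence for each of countably many seminorms, and treats the kernels of these seminorms by a separate estimate. It then defines the version by a different series on each piece of a partition of $\Omega$, and glues the results over bounded time intervals. We instead define the process once, for all times, on a dense subspace of countable dimension, where there is no convergence to check. Lemma \ref{lemKey} shows that it is almost surely continuous on that subspace, so it extends. No Fourier transform, series expansion or gluing is needed, and neither the theorem of Minlos nor that of It\^o and Nawata is used.

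In Sect.~\ref{secEqui} we show that (E), (U) and (S) agree on Fr\'echet spaces and the other classical spaces, where we thus recover the theorem exactly as printed. We then give the counterexamples. In Sect.~\ref{secCan} we correct and prove the second main result of \cite{FM}, the canonical representation. Lemma \ref{lemKey} applies to the total variation just as to the supremum norm, so the separate regularization argument for the drift in \cite{FM} is no longer needed.

Several ingredients are classical. Averaging over a random test function goes back to Minlos \cite{Minlos} and Kolmogorov \cite{Kolmogorov}, and our use of Fubini's theorem is the one behind Schwartz's duality theorem for radonifying maps \cite{Schwartz}. Passing from weak to strong path regularity through a compact embedding is standard. Proposition \ref{propBaire} is a form of Banach's continuity principle (compare \cite{Mitoma}). Sect.~\ref{secCan} follows the plan of \cite{PA,BU,FM}: remove the large jumps, decompose each real projection, and regularize the parts.

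\section{Definitions and Notation}\label{secNot}

Throughout, $\Phi$ is a real nuclear space. For a continuous Hilbertian seminorm $p$, let $\Phi_p$ be the Hilbert space obtained by completing $\Phi/\ker p$. For $f\in\Phi'$ put $p'(f)=\sup\{\abs{\inner f\phi}:p(\phi)<1\}\in[0,\infty]$. The dual of $\Phi_p$ is $\Phi'_p=\{p'<\infty\}$, with closed unit ball $B_{p'}(1)$. Nuclearity means that such seminorms generate the topology, and that each $p$ is dominated by another one, $q$, for which the natural map $i_{p,q}:\Phi_q\to\Phi_p$ is Hilbert--Schmidt. In particular $\Phi_p$ is separable. By enlarging $q$ we can make $\norm{i_{p,q}}_{HS}$ as small as we wish.

An increasing sequence $(p_n)$ of continuous Hilbertian seminorms defines a \emph{weaker countably Hilbertian topology} $\theta$ on $\Phi$. It is separable and pseudo-metrizable. The completion $\Pt$ has dual $(\Pt)'=\bigcup_n\Phi'_{p_n}$, and the inclusions $\Phi'_{p_n}\to(\Pt)'\to\Phi'$ are continuous for the strong topologies.

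Let $\mathcal C$ be the $\sigma$-algebra on $(\Pt)'$ generated by the maps $\inner\cdot\phi$, $\phi\in\Phi$. The supremum defining $p_n'$ can be taken there over a countable set, so $\Phi'_{p_n}\in\mathcal C$. On each of these separable Hilbert spaces $\mathcal C$ induces the Borel $\sigma$-algebra. Hence $((\Pt)',\mathcal C)$ is a standard measurable space, and $\mathcal C$ contains every strongly open set. Measurability, adaptedness and predictability of $(\Pt)'$-valued processes can therefore be checked one $\phi$ at a time.

We work on a complete probability space $(\Omega,\mathscr F,\Prob)$ with a filtration $(\mathcal F_t)$ satisfying the usual conditions. The space $L^0$ of real random variables carries the topology of convergence in probability. For a real \cadlag{} process $x$, write $\norm x_T=\sup_{t\le T}\abs{x_t}$, and let $\Var_T x$ be its total variation on $[0,T]$. The topology of $S^0$ is given by
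\[
d_T(x)=\Exp(1\wedge\abs{x_0})+\sup\Exp\Big(1\wedge\Big|\sum_i h_i(x_{t_{i+1}}-x_{t_i})\Big|\Big),\qquad T>0,
\]
where the supremum is over finite partitions $(t_i)$ of $[0,T]$ and $\mathcal F_{t_i}$-measurable $h_i$ with $\abs{h_i}\le1$. This makes $S^0$ a complete metrizable topological vector space, in which $x\to0$ implies $\norm x_T\to0$ in probability \cite{Emery,Memin}. Thus (S)$\Rightarrow$(U)$\Rightarrow$(E).

The remaining terms are those of \cite{FM}. A \emph{cylindrical semimartingale} is a family of linear maps $X_t:\Phi\to L^0$ such that each $X(\phi)=(X_t(\phi):t\ge0)$ is a semimartingale, always taken \cadlag. A $\Phi'$-valued process $Y$ is a \emph{version} of $X$ if $\inner{Y_t}\phi=X_t(\phi)$ a.s.\ for all $t,\phi$. It is \emph{regular} if each $Y_t$ lies a.s.\ in some $(\Pt)'$. It is a semimartingale, or a (purely discontinuous) local martingale, if every $\inner Y\phi$, $\phi\in\Phi$, is one.

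\section{Cylindrical Semimartingales and Their Versions}

\subsection{The Regularization Theorem}\label{secReg}

\begin{theo}[Regularization]\label{thmReg}
Let $X$ be a cylindrical semimartingale in $\Phi'$ satisfying {\rm(U)}.
\begin{enumerate}
\item There are a weaker countably Hilbertian topology $\theta$ and a $(\Pt)'$-valued adapted \cadlag{} process $Y$ such that $\inner Y\phi$ is indistinguishable from $X(\phi)$ for each $\phi\in\Phi$.
\item In $\Phi'$, the process $Y$ is a regular \cadlag{} semimartingale. Any regular \cadlag{} version of $X$ is indistinguishable from $Y$.
\item If every $X(\phi)$ is continuous, then $Y$ is continuous in $(\Pt)'$ and in $\Phi'$.
\item If {\rm(S)} holds, $\theta$ can be chosen so that $\inner Y\phi$ is a semimartingale for every $\phi$ in the completion $\Pt$.
\end{enumerate}
\end{theo}

The proof rests on the following lemma. By a \emph{random seminorm} on a vector space $D$ we mean a map $N:\Omega\times D\to[0,\infty)$ that is measurable in $\omega$ and is a seminorm for every fixed $\omega$.

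\begin{lemm}\label{lemKey}
Let $p\le q$ be continuous Hilbertian seminorms with $\norm{i_{p,q}}_{HS}^2\le\epsilon$. Let $N$ be a random seminorm on a subspace $D\subseteq\Phi$ of at most countable dimension. If $\Prob(N(\phi)>1)\le\epsilon$ for each $\phi\in D$ with $p(\phi)\le1$, then
\[
\Prob\big(N(\phi)>q(\phi)\text{ for some }\phi\in D\big)\le8\epsilon .
\]
\end{lemm}

\begin{proof}
Since $D$ is an increasing union of finite-dimensional spaces, we may assume $\dim D<\infty$. Then $N$ is continuous in $\phi$, so all the sets below are measurable. Fix a Euclidean norm $\abs\cdot$ on $D$ and $\delta>0$. Let $\gamma$ be the standard Gaussian measure of the Euclidean norm $r=(q^2+\delta\abs\cdot^2)^{1/2}$. The natural map $(D,r)\to\Phi_q$ is a contraction, so $\int p^2\,d\gamma\le\norm{i_{p,q}}^2_{HS}\le\epsilon$. Integrating first in $\omega$, we get
\[
(\Prob\otimes\gamma)(N>1)\le\epsilon+\gamma(p>1)\le2\epsilon .
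\]
Now fix an $\omega$ such that $N(\omega,e)>r(e)=1$ for some $e$. By the Hahn--Banach theorem there is a linear form $f$ with $\abs f\le N(\omega,\cdot)$ and $f(e)>1$. Under $\gamma$ it is a centred Gaussian variable of variance greater than $1$. Hence
\[
\gamma(N(\omega,\cdot)>1)\ge\gamma(\abs f>1)>\tfrac14 .
\]
By Fubini's theorem the set of such $\omega$ has probability at most $8\epsilon$. As $\delta\downarrow0$ these sets increase to the event in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmReg}]
\emph{Construction.} By (U) and nuclearity, choose continuous Hilbertian seminorms $p_1\le p_2\le\cdots$ such that
\begin{equation}\label{eqChoice}
\Prob(\norm{X(\phi)}_n>1)\le2^{-n}\ \text{ if }p_n(\phi)\le1,
\qquad \norm{i_{p_n,p_{n+1}}}_{HS}^2\le2^{-n}.
\end{equation}
Let $\theta$ be the topology they generate, and let $D\subseteq\Phi$ be a $\theta$-dense subspace of at most countable dimension. For $\phi$ in an algebraic basis of $D$, let $Z(\phi)$ be a representative of $X(\phi)$ with all paths \cadlag. Extend $Z$ linearly to $D$. Then $Z(\phi)$ represents $X(\phi)$ for all $\phi\in D$, and $\norm{Z(\cdot)}_n$ is a random seminorm. By Lemma \ref{lemKey} and the Borel--Cantelli lemma, for almost every $\omega$ there is $n_0(\omega)$ such that
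\begin{equation}\label{eqBound}
\norm{Z(\phi)(\omega)}_n\le p_{n+1}(\phi)\qquad\text{for all }\phi\in D,\ n\ge n_0(\omega).
\end{equation}
Set $Z=0$ on the exceptional null set. Each linear form $Z_t(\cdot)(\omega)$ now extends by continuity to an element $Y_t(\omega)$ of $(\Pt)'$, and \eqref{eqBound} holds for $\inner Y\phi$ and all $\phi\in\Pt$.

\emph{Identification.} Let $\phi\in\Pt$, and let $\phi_k\in D$ tend to $\phi$. By \eqref{eqBound}, $Z(\phi_k)\to\inner Y\phi$ locally uniformly in time for every $\omega$. So $\inner Y\phi$ is adapted, with all paths \cadlag. If $\phi\in\Phi$, then \eqref{eqChoice} gives $\Prob(\norm{X(\phi)-Z(\phi_k)}_n>\delta)\le2^{-n}$ as soon as $p_n(\phi-\phi_k)\le\delta$. As $n$ and $\delta>0$ are arbitrary, $\inner Y\phi$ is indistinguishable from $X(\phi)$.

\emph{Paths.} For $n\ge n_0(\omega)$, the path $Y(\omega)$ stays in $B_{p'_{n+1}}(1)$ during $[0,n]$. This ball is closed under pointwise limits on $\Phi$. It is also compact in $\Phi'_{p_{n+2}}$, because the adjoint of $i_{p_{n+1},p_{n+2}}$ is a compact operator. On the ball, the topology of $\Phi'_{p_{n+2}}$ therefore equals the weaker Hausdorff topology of pointwise convergence. Thus the path is \cadlag{} on $[0,n]$ in $\Phi'_{p_{n+2}}$, hence in $(\Pt)'$ and in $\Phi'$. This proves (1). Starting from continuous representatives gives (3).

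\emph{Uniqueness.} At a fixed time, two regular versions lie a.s.\ in the dual of $\Phi$ for one common countably Hilbertian topology. They agree a.s.\ on a countable dense set for that topology, so they are a.s.\ equal. Applying this at rational times and using right-continuity gives (2).

Finally, under (S) we also require that $d_n(X(\phi))\le2^{-n}$ if $p_n(\phi)\le1$. The sequence $Z(\phi_k)$ above is then Cauchy in $S^0$, and its limit must be $\inner Y\phi$. This proves (4).
\end{proof}

\begin{rema}
The construction uses only that each $X(\phi)$ is \cadlag. It therefore also proves \cite[Theorem 3.2]{FM18} with (U) in place of (E).
\end{rema}

\subsection{The Equicontinuity Condition}\label{secEqui}

The next result gives both the necessity of (U) and the cases in which (E) is enough.

\begin{prop}\label{propBaire}
Let $\Psi$ be a locally convex Baire space, or the locally convex inductive limit of an increasing sequence of such spaces. Let $X_t:\Psi\to L^0$, $t\ge0$, be continuous linear maps such that each $X(\phi)$ is \cadlag. Then {\rm(U)} holds. If every $X(\phi)$ is a semimartingale, {\rm(S)} holds. If every $X(\phi)$ has finite variation, then $\Var_TX(\phi)\to0$ in probability as $\phi\to0$, for each $T$.
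\end{prop}

\begin{proof}
In the three cases let $\lambda(\phi)$ be, respectively,
\[
\Exp(1\wedge\norm{X(\phi)}_T),\qquad d_T(X(\phi)),\qquad \Exp(1\wedge\Var_TX(\phi)).
\]
Then $\lambda$ is even and subadditive, and $\lambda(\phi/k)\to0$ as $k\to\infty$. It is also a supremum of continuous functions, each involving finitely many times. So $F=\{\lambda\le\epsilon\}$ is closed and $\bigcup_k kF=\Psi$. If $\Psi$ is Baire, $F$ has an interior point, and $\lambda\le2\epsilon$ on the neighbourhood $F-F$ of zero.

For an inductive limit of Baire spaces $\Psi_k$, choose convex balanced neighbourhoods $V_k$ of zero in $\Psi_k$ on which $\lambda\le2^{-k}\epsilon$. Then $\lambda\le\epsilon$ on the neighbourhood $\bigcup_m(V_1+\dots+V_m)$.
\end{proof}

\begin{coro}\label{corSharp}
For a cylindrical semimartingale, conclusion {\rm(1)} of Theorem \ref{thmReg} holds if and only if {\rm(U)} holds. It holds together with the conclusion of {\rm(4)} if and only if {\rm(S)} holds. If $\Phi$ is a Fr\'echet space or a countable inductive limit of Fr\'echet spaces, then {\rm(E)}, {\rm(U)} and {\rm(S)} are equivalent.
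\end{coro}

\begin{proof}
For necessity, apply Proposition \ref{propBaire} to $\phi\mapsto\inner Y\phi$ on the complete pseudo-metrizable space $\Pt$. For the last assertion, apply it to $X$.
\end{proof}

\begin{rema}
The corollary covers $\mathscr S(\R^d)$, $\mathscr E(\R^d)$, their strong duals, and $\mathscr D(O)$ for $O\subseteq\R^d$ open. Proposition \ref{propBaire} also passes to countable products, and so to $\mathscr D'(O)\cong\mathscr S'(\R)^{\N}$ (see \cite{Valdivia} for this isomorphism). By subadditivity it is enough to find $m$ such that $\lambda\le\epsilon$ on the vectors whose first $m$ coordinates vanish. If there were an exception $\phi_m$ for every $m$, composing $X$ with the continuous map $\alpha\mapsto\sum_m\alpha_m\phi_m$ would contradict the proposition for the Fr\'echet space $\R^\N$.
\end{rema}

We turn to the counterexamples. Let $s$ be the nuclear Fr\'echet space of real sequences for which all the norms $\pi_n(\phi)=(\sum_jj^{2n}\phi_j^2)^{1/2}$ are finite. Let $e_j$ be its unit vectors. Every subspace $\Phi\subseteq s$ that contains them is nuclear, and $\inner f{e_j}$ grows at most polynomially in $j$ for each $f\in\Phi'$.

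\begin{exam}[(E) is not sufficient]\label{exE}
Let $\Phi\subset s$ consist of the finitely supported sequences. Take $\mathcal F_t=\mathscr F$ for all $t$, let $\sigma$ be uniformly distributed on $[0,1]$, and put
\[
x_j(t)=2^j\big(1-2^j\abs{t-\sigma}\big)^+,\qquad X_t(\phi)=\sum_j\phi_jx_j(t).
\]
Each $X(\phi)$ is continuous and of finite variation, hence a semimartingale. Since $\Exp\, x_j(t)\le1$, we have $\Exp\abs{X_t(\phi)}\le\sum_j\abs{\phi_j}\le2\pi_1(\phi)$ for all $t$. So (E) holds. A right-continuous $\Phi'$-valued version $Y$ would a.s.\ satisfy $\inner{Y_t}{e_j}=x_j(t)$ for all $t$ and $j$. At $t=\sigma$ this gives $\inner{Y_\sigma}{e_j}=2^j$ for all $j$, which no element of $\Phi'$ satisfies.
\end{exam}

This contradicts \cite[Theorem 3.7]{FM} and \cite[Theorem 3.2]{FM18}. The gap is in the proof of \cite[Lemma 3.5]{FM18}. There each $X_t$ is extended to a completion of $\Phi$, and the extended processes are treated as having continuous paths. Convergence in probability at each fixed time does not give this.

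\begin{exam}[Ultrabornological spaces]
Call $I\subset\N$ sparse if $\sum_{j\in I}1/j<\infty$, and let $\Phi\subset s$ consist of the sequences with sparse support. Take independent events $\Gamma_j$ with $\Prob(\Gamma_j)=1/j$, and replace $x_j$ above by $\mathbf 1_{\Gamma_j}x_j$. By the Borel--Cantelli lemmas, the sum defining each $X(\phi)$ a.s.\ has finitely many non-zero terms, although infinitely many $\Gamma_j$ occur a.s. As before, (E) holds and there is no right-continuous version.

This $\Phi$ is the inductive limit of the Fr\'echet spaces $s(I)$ of elements of $s$ supported in a sparse set $I$. Indeed, let $N$ be a seminorm continuous on every $s(I)$. Then $N(e_j)\le Cj^n$ for some $C$ and $n$. Otherwise we could choose increasing $j_k\ge2^k$ with $N(e_{j_k})>j_k^k$, and $N$ would be discontinuous on $s(\{j_k:k\in\N\})$. Since $\sum_j\phi_je_j$ converges to $\phi$ in some $s(I)$, we get $N\le2C\pi_{n+1}$. So $\Phi$ is ultrabornological, and \cite[Corollary 3.8]{FM} fails as well. (Sparse supports are a classical source of incomplete barrelled spaces.)
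\end{exam}

\section{Canonical Representation of Semimartingales}\label{secCan}

Theorem 4.2 of \cite{FM} states the representation below under (E), for every continuous Hilbertian seminorm $\rho$. We assume (S) instead of (E). We also assume that $X$ is regular and has locally finitely many large jumps; both properties are forced by the conclusion. Example \ref{exCan} shows why the hypotheses must change. Proposition \ref{propLocal} shows that the condition on the jumps can always be met after stopping.

\begin{theo}[Canonical representation]\label{thmCan}
Let $X$ be a $\Phi'$-valued regular adapted \cadlag{} semimartingale satisfying {\rm(S)}. Let $\rho$ be a continuous Hilbertian seminorm and $B=B_{\rho'}(1)$. Assume that
\begin{itemize}
\item[\rm(J)] a.s., on each bounded interval only finitely many jumps of $X$ lie outside $B$.
\end{itemize}
Then $X$ has a unique representation
\[
X_t=X_0+A_t+M^c_t+\int_0^t\!\!\int_Bf\,d(\mu-\nu)+\int_0^t\!\!\int_{B^c}f\,d\mu ,
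\]
in which the last four terms are regular adapted \cadlag{} processes in $\Phi'$, null at $0$, with the following properties.
\begin{enumerate}
\item $A$ is predictable and $\rho'(\Delta A)\le1$. For every $\omega$ and $T$, the path $A(\omega)$ has bounded variation on $[0,T]$ in $\Phi'_\varrho$, for some continuous Hilbertian seminorm $\varrho=\varrho(\omega,T)$.
\item $M^c$ is a continuous local martingale.
\item $\mu$ is the jump measure of $X$ and $\nu$ is its predictable compensator. The measure $\nu$ charges neither $\{0\}\times\Phi'$ nor $\R_+\times\{0\}$, and $\nu(\{t\}\times\Phi')\le1$. For all $t$ and $\phi$, a.s.\ $\int_0^t\!\int(1\wedge\inner f\phi^2)\,d\nu<\infty$.
\item The compensated integral $M^d$ is a purely discontinuous local martingale with $\rho'(\Delta M^d)\le2$, and $\inner{M^d_t}\phi=\int_0^t\!\int_B\inner f\phi\,d(\mu-\nu)$ for every $\phi\in\Phi$.
\item The last term is the finite sum $R_t=\sum_{u\le t}\Delta X_u\mathbf 1_{\{\Delta X_u\notin B\}}$.
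\end{enumerate}
\end{theo}

We use two groups of standard facts from \cite[Sects.~I.2, I.4 and II.1]{JS}.
\begin{itemize}
\item[(F1)] A real semimartingale $w$ with $w_0=0$ and $\abs{\Delta w}\le c$ is uniquely a sum $a+m^c+m^d$ of a predictable process of finite variation, a continuous local martingale and a purely discontinuous local martingale, all null at $0$. The process $\Delta a$ is the predictable projection of $\Delta w$, so $\abs{\Delta a}\le c$. Moreover, $[w]-[a]-[m^c]-[m^d]$ is a local martingale, where $[\,\cdot\,]$ denotes quadratic variation.
\item[(F2)] Let $\mu$ be an optional point measure on $(0,\infty)\times H$, with $H$ standard and at most one point at each time. Suppose that $H$ is covered by countably many measurable sets $\Gamma$ with $\mu((0,t]\times\Gamma)<\infty$ for all $t$. Then $\mu$ has a unique predictable compensator $\nu$, which can be chosen with $\nu(\{t\}\times H)\le1$. For bounded measurable $g$, the predictable projection of $\int g\,\mu(\{t\},df)$ is $\int g\,\nu(\{t\},df)$. The integral of $g$ against $\mu-\nu$ is by definition the purely discontinuous local martingale, when there is one, whose jumps are the difference of these two processes.
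\end{itemize}

The following continuity property is due to M\'emin \cite{Memin}. We include a direct proof.

\begin{lemm}\label{lemScalar}
Let $w_k\to0$ in $S^0$, with $w_k$ null at $0$ and $\abs{\Delta w_k}\le1$. Then the martingale parts in {\rm(F1)} satisfy $\norm{m_k^c}_T+\norm{m_k^d}_T\to0$ in probability for each $T$.
\end{lemm}

\begin{proof}
For $w$ null at $0$ and a partition of $[0,T]$,
\[
\sum_i(w_{t_{i+1}}-w_{t_i})^2=w_T^2-2\sum_iw_{t_i}(w_{t_{i+1}}-w_{t_i}).
\]
Truncating the coefficients $w_{t_i}$ to $[-1,1]$ and refining the partition gives
\[
\Exp(1\wedge[w]_T)\le\Prob(\norm w_T>1)+\Exp(1\wedge w_T^2)+2d_T(w).
\]
Hence $[w_k]_T\to0$ in probability. Let $\tau_k=T\wedge\inf\{t:[w_k]_t>1\}$. Then $\Prob(\tau_k<T)\to0$ and $[w_k]_{\tau_k}\le2$. Localizing the local martingale in (F1), we obtain
\[
\Exp[m_k^c]_{\tau_k}+\Exp[m_k^d]_{\tau_k}\le\Exp[w_k]_{\tau_k}\to0 .
\]
Doob's $L^2$ inequality for the stopped martingales completes the proof.
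\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCan}]
Apply Theorem \ref{thmReg}(4), choosing $p_1\ge\rho$, and write $\Psi=\Pt$. By uniqueness we may identify $X$ with its $\Psi'$-valued version.

\emph{The compensator.} The space $H=\Psi'\setminus\{0\}$ is standard. It is covered by the sets $\{\abs{\inner f\phi}>1\}$, with $\phi$ in a countable dense subset of $\Psi$. Each of these sets receives finitely many jumps in bounded time. So (F2) provides $\nu$, which we regard as a measure on $\R_+\times\Phi'$. The process $\sum_{u\le t}1\wedge\inner{\Delta X_u}\phi^2$ is finite and has bounded jumps. It is thus locally integrable, and its compensator is finite. This proves (3).

\emph{The real decompositions.} By (J), $R$ is a $\Psi'$-valued adapted step process. Put $W=X-X_0-R$. For $\phi\in\Psi$, the semimartingale $\inner W\phi$ has jumps bounded by $\rho(\phi)$. By (F1),
\[
\inner W\phi=a(\phi)+m^c(\phi)+m^d(\phi),
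\]
and the three parts are linear in $\phi$ by uniqueness. By Proposition \ref{propBaire}, $W$ satisfies (S) on $\Psi$. Since $\Psi$ is pseudo-metrizable, Lemma \ref{lemScalar} shows that $m^c$ and $m^d$ satisfy (U) on $\Psi$, and hence so does $a$. By Proposition \ref{propBaire} again, $\Var_Ta(\phi)\to0$ in probability as $\phi\to0$.

\emph{Regularization.} Theorem \ref{thmReg} gives versions $M^c$ and $M^d$ of $m^c$ and $m^d$. For $a$ we run the same construction with $\Var_n$ in place of the smaller seminorm $\norm\cdot_n$. We start from predictable representatives of finite variation, null at $0$, and denote the seminorms in \eqref{eqChoice} by $q_n$, with $q_1\ge\rho$. This gives a regular \cadlag{} version $A$ with
\begin{equation}\label{eqVar}
\Var_n\inner{A(\omega)}\phi\le q_{n+1}(\phi)\qquad\text{for all }\phi\in\Phi,\ n\ge n_0(\omega).
\end{equation}
It is predictable, because each $\inner A\phi$ is a pointwise limit of predictable processes. Uniqueness of regular versions gives $W=A+M^c+M^d$. Together with (F1), it also gives uniqueness of the representation.

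\emph{The jumps.} Almost surely $\abs{\inner{\Delta A}\phi}\le\rho(\phi)$ for all $\phi$ in a countable set that is dense for the seminorms $q_n$. By continuity $\rho'(\Delta A)\le1$, and so $\rho'(\Delta M^d)=\rho'(\Delta W-\Delta A)\le2$. By (F1) and (F2), $\Delta a_t(\phi)=\int_B\inner f\phi\,\nu(\{t\},df)$. Therefore $\Delta m^d_t(\phi)=\int_B\inner f\phi\,(\mu-\nu)(\{t\},df)$, which proves (4).

\emph{The variation of $A$.} Fix $\omega$ and $n\ge\max(n_0(\omega),T)$. Put $q=q_{n+1}$ and $\varrho=q_{n+2}$, and let $(\psi_j)\subset\Phi$ be an orthonormal basis of $\Phi_\varrho$. Let $G=\sum_{j\le k}g_j\psi_j$, with auxiliary independent standard Gaussian variables $g_j$. If $(f_i)$ are the increments of $A(\omega)$ along a partition of $[0,n]$, then by \eqref{eqVar}
\[
\sqrt{2/\pi}\,\sum_i\Big(\sum_{j\le k}\inner{f_i}{\psi_j}^2\Big)^{1/2}
=\Exp\sum_i\abs{\inner{f_i}G}\le\Exp\, q(G)\le\norm{i_{q,\varrho}}_{HS}.
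\]
Letting $k$ exhaust the basis bounds $\sum_i\varrho'(f_i)$ independently of the partition. This completes the proof of (1).
\end{proof}

\begin{prop}\label{propLocal}
Let $X$ be a $\Phi'$-valued regular adapted \cadlag{} semimartingale satisfying {\rm(S)}. There are stopping times $\tau_n\uparrow\infty$ and continuous Hilbertian seminorms $\rho_n$ such that Theorem \ref{thmCan} applies to the stopped process $X^{\tau_n}$ with $\rho=\rho_n$.
\end{prop}

\begin{proof}
Identify $X$ with the version given by Theorem \ref{thmReg}(4). Put $\rho_n=p_{n+2}$ and $\tau_n=n\wedge\inf\{t:p'_{n+1}(X_t)>1\}$. These stopping times increase, and $\tau_n=n$ for $n\ge n_0(\omega)$. By the compactness argument in Sect.~\ref{secReg}, the path is \cadlag{} in $\Phi'_{\rho_n}$ on $[0,\tau_n)$, with a left limit in that space at $\tau_n$ if $\tau_n>0$. So only finitely many jumps before $\tau_n$ have $\rho_n'$-norm greater than $1$, and $X^{\tau_n}$ satisfies (J). It satisfies (S) by Proposition \ref{propBaire} applied on $\Pt$.
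\end{proof}

\begin{exam}\label{exCan}
(a) \emph{Condition {\rm(J)} can fail for every $\rho$, even on a Fr\'echet space.} Let $\Phi=s$ and $f_k=(j^k)_{j\in\N}\in s'$. Let $L$ be a real Cauchy process, and let $K$ be $\mathcal F_0$-measurable with $\Prob(K=k)=2^{-k}$, $k\ge1$. The regular semimartingale $X_t=L_tf_K$ satisfies (S) by Proposition \ref{propBaire}. Any continuous $\rho$ is dominated by a multiple of some $\pi_n$, and then $\rho'(f_k)=\infty$ for $k>n$. On $\{K>n\}$, the infinitely many jumps of $X$ in $[0,1]$ all lie outside $B$. This contradicts \cite[Theorem 4.2(6)]{FM}.

(b) \emph{Condition {\rm(S)} cannot be weakened to {\rm(U)}.} Let $\Phi$ be as in Example \ref{exE}, and let $X_t=(\sin2^jt)_{j\in\N}$. This deterministic continuous semimartingale satisfies (U) and (J). A canonical representation would have $A=X$. But $\Var_{2\pi}\inner X{e_j}=4\cdot2^j$ is not $O(\varrho(e_j))$ for any continuous seminorm $\varrho$, so Theorem \ref{thmCan}(1) fails. In particular, (U) does not imply (S).
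\end{exam}

\end{document}
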